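# The bottleneck dimension of a quantum processor with local noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of its nominal Hilbert space does a noisy universal quantum processor need? The answer is known for global white noise. For an arbitrary noise channel, we bound the number of dimensions that an embedding can save by a Rényi-1/2 entropy of the noise. For independent, full-rank Pauli noise on $k$ qubits, this bound gives the exact exponent as soon as the processor has an arbitrarily small heralded loss. A sharp threshold follows that does not depend on the size of the device. Below a depolarizing error rate of $(2-\sqrt3)/4\approx6.7\%$ per qubit, not one of the $2^k$ dimensions of a large processor can be saved, with or without loss. Above it, a lossy processor can spare exponentially many. Finally, if a simulation error $\epsilon$ is tolerated, the lossless processor needs a fraction $1-\epsilon+o(1)$ of its nominal dimension, whatever the strength of the local noise, short of complete depolarization.

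## I. Introduction

A programmable device on $k$ qubits acts on a space of dimension $n=2^k$. Noise can make part of this space dispensable, in the sense that a smaller device could imitate the original. How large is that part?

Sekatski [1] made the question precise through the notions of $d$-simulability and $d$-embeddability. He answered it for the set of all unitaries under global white noise of visibility $p$. That set is $d$-simulable iff $p\le(dn-1)/(n^2-1)$, and $d$-embeddable iff

$$p\le p_{\rm E}^*(d,n)=\frac{\frac nd\,\mathbb E\|A\|_1^2-1}{n^2-1},\tag{1}$$

where $A$ is a $d\times d$ block of a Haar-random unitary. In particular, one dimension can be saved once $1-p$ exceeds roughly $3/n$. The derivation rests on the unitary invariance of white noise, and Ref. [1] cautions that this noise model is too simple.

Here we go beyond white noise, and the picture changes. In Sec. III we bound the embeddability dimension for every noise channel. In Sec. IV we treat independent Pauli noise, where a single number $\mu$ computed from one qubit decides the behaviour. If $\mu<1$, no dimension can be saved. If $\mu>1$, then $\mu^k$ dimensions can be saved, up to polynomial factors. The construction achieving this needs a nonzero heralded loss, while all the impossibility results hold without it. In Sec. V we discuss depolarizing noise and approximate simulation.

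Several earlier works are close to ours. Kim et al. [2] developed criteria for $d$-compatibility, their counterpart of $d$-simulability. Bernal et al. [3] used Haar-random subspaces to simulate states with white noise. Refs. [4,5] used random subspaces to show that some ensembles of mixed states are hard to compress, and the lower bound in Theorem 3 follows that idea. Ma, Tan and Wright [6] showed that errors from a small set map a random code to nearly orthogonal spaces, and App. B proves a weighted statement of this kind. None of these works determines embeddability under local noise.

## II. Definitions

### A. The noisy processor

Following Ref. [1], a set of instruments is **$d$-embeddable** if

$$\mathcal I_{a|x}=\sum_\lambda{\tt Dec}_{|\lambda}\circ{\tt Lat}_{a|\lambda,x}\circ{\tt Enc}_\lambda ,$$

where the latent instrument ${\tt Lat}$ has quantum input and output of dimension $d$. The encoder is any instrument, the decoders are any channels, and the classical variable $\lambda$ may be continuous. The set is **$d$-simulable** if $\mathcal I_{a|x}=\sum_\lambda{\tt Dec}_{a|\lambda,x}\circ{\tt Enc}_\lambda$, again with a $d$-dimensional intermediate system.

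Let $\mathcal N$ be a channel on $\mathbb C^n$ and let $\eta\in(0,1]$. The **processor** with noise $\mathcal N$ and efficiency $\eta$ is the set

$$\mathcal I_{1|U}=\eta\;\mathcal U\circ\mathcal N,\qquad \mathcal I_{0|U}=(1-\eta)\,\mathcal R,\qquad U\in SU(n).$$

Here $\mathcal U[\cdot]=U\cdot U^\dagger$ and $\mathcal R[\cdot]={\rm tr}[\cdot]\,I/n$, and the outcome $a=0$ heralds a loss. We write $d_{\rm E}$ and $d_{\rm S}$ for the least $d$ at which the processor is $d$-embeddable and $d$-simulable. Ref. [1] treats $\eta=1$ and $\mathcal N=\mathcal W_p:=p\,{\rm id}+(1-p)\mathcal R$.

Below, a *Gaussian* vector or matrix has independent standard complex normal entries.

### B. An entropy of the noise

Let $B$ be the output system and $R\simeq\mathbb C^n$ a reference. Define

$$M(\mathcal N)=\inf\big\{{\rm tr}(\omega T^{-1}):\ \omega=({\rm id}_R\otimes\mathcal N)[\psi],\ \ T\succ0,\ \ {\rm tr}_BT\preceq I\big\},$$

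where $\psi$ runs over input states. Then $\log_2M$ is the least conditional max-entropy [7] of the output, a Rényi-1/2 channel entropy in the sense of Ref. [8]. Our proofs use only the definition. Product choices of $\psi$ and $T$ show that $M(\mathcal N^{\otimes k})\le M(\mathcal N)^k$.

For a Pauli channel $\mathcal P=\sum_Pq_P\,P\cdot P$ in dimension $n$, put

$$Z=\sum_P\sqrt{q_P},\qquad m(\mathcal P)=Z^2/n .$$

This quantity is multiplicative and at most $n$. Let $|P\rangle=(I\otimes P)|\Phi^+\rangle$ be the Bell basis, and take

$$\psi=\Phi^+,\qquad T=\sum_Pt_P|P\rangle\langle P|,\qquad t_P=n\sqrt{q_P}/Z.\tag{2}$$

Then ${\rm tr}_BT=I$ and ${\rm tr}(\omega T^{-1})=m(\mathcal P)$, so $M(\mathcal P)\le m(\mathcal P)$. If some $q_P$ vanish, the same bound follows by a limit.

## III. Arbitrary noise

**Theorem 1.** *(i) For every channel $\mathcal N$ on $\mathbb C^n$ and every $\eta\in(0,1]$,*

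$$n-d_{\rm E}\le4\,\big(1+2M(\mathcal N)\big)\ln(2n^3/\eta).$$

*(ii) Let $h=\lceil\ln(2n^2/\eta)\rceil$. If $\mathcal N$ is a Pauli channel with $m(\mathcal N)<1/(87h^2)$, then $d_{\rm E}=n$.*

We first show that, for some program $U$, even a noisy decoder has to work almost entirely within typical subspaces.

**Lemma 1.** *Let $\{\mathcal I_{a|U}\}_{U\in SU(n)}$ be a $d$-embeddable set with output $\mathbb C^n$. Let $\mathcal B$ be a set of $d$-dimensional subspaces of Haar measure at most $\delta$. For every $\psi$ and $a$ there is a $U$ with*

$$({\rm id}\otimes\mathcal U^{-1}\circ\mathcal I_{a|U})[\psi]=\omega'+\omega''.$$

*Here $\omega'$ is a sum of positive operators supported on spaces $R\otimes S$ with $S\notin\mathcal B$, while $\omega''\succeq0$ and ${\rm tr}\,\omega''\le\delta d$.*

*Proof.* The probability $p_\lambda$ of the encoder outcome does not depend on $U$. Let $D_{j\lambda}$ be Kraus operators of ${\tt Dec}_{|\lambda}$, and let $S_{j\lambda}$ be a $d$-dimensional subspace containing the range of $D_{j\lambda}$. The left-hand side equals

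$$\sum_{\lambda,j}p_\lambda\,U^\dagger D_{j\lambda}\,\sigma_{\lambda,U}\,D_{j\lambda}^\dagger U,\qquad \sigma_{\lambda,U}\succeq0,\quad{\rm tr}\,\sigma_{\lambda,U}\le1 .$$

The term $(\lambda,j)$ is supported on $R\otimes U^\dagger S_{j\lambda}$. Its trace is at most $p_\lambda{\rm tr}D_{j\lambda}^\dagger D_{j\lambda}$, and these bounds add up to $d$. For Haar-random $U$, each $U^\dagger S_{j\lambda}$ lies in $\mathcal B$ with probability at most $\delta$. So for some $U$ the terms with $U^\dagger S_{j\lambda}\in\mathcal B$ have total trace at most $\delta d$. ∎

We also need a standard type of lower-tail bound, proved in App. A.

**Lemma 2.** *Let $Y_1,\dots,Y_N\succeq0$ be i.i.d. $D\times D$ matrices with $\mathbb EY^2\preceq2\,\mathbb EY$. Then $\sum_jY_j\succeq\frac N2\mathbb EY-2\ell I$, except with probability at most $De^{-\ell}$.*

*Proof of Theorem 1.* Fix $\psi$ and $T$ as in the definition of $M$, and put $d=d_{\rm E}$. Suppose that all but a fraction $\eta/(2n)$ of the $d$-dimensional subspaces $S$ satisfy

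$$\langle y|T^{-1}|y\rangle\ge\gamma\|y\|^2\qquad\text{for all }y\in R\otimes S,\tag{3}$$

with $\gamma>0$. Lemma 1 with $a=1$ gives $\eta\,{\rm tr}(\omega T^{-1})\ge\gamma(\eta-\eta/2)$. Hence

$$\gamma\le2\,{\rm tr}(\omega T^{-1}),\tag{4}$$

which is also trivially true for $\gamma\le0$.

To find $\gamma$, generate $S$ as the orthogonal complement of $r=n-d$ Gaussian vectors $x_j$. Put $T_1=T(I+T)^{-1}$, so that $T_1\preceq I$ and ${\rm tr}_BT_1\preceq I$. Let

$$Y_j=T_1^{1/2}(I\otimes x_jx_j^\dagger)T_1^{1/2}.$$

Wick's formula gives $\mathbb EY=T_1$ and

$$\mathbb EY^2=T_1^{1/2}\big(T_1+{\rm tr}_BT_1\otimes I\big)T_1^{1/2}\preceq2T_1 .$$

Apply Lemma 2 with $D=n^2$ and $\ell=\ln(2n^3/\eta)$. For $y\in R\otimes S$, every $Y_j$ annihilates $T_1^{-1/2}y$. Evaluating the inequality of Lemma 2 on this vector gives

$$0\ge\tfrac r2\|y\|^2-2\ell\,\langle y|I+T^{-1}|y\rangle .$$

This is Eq. (3) with $\gamma=r/(4\ell)-1$, and Eq. (4) proves (i).

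For (ii), if $d_{\rm E}<n$ then the processor is $(n-1)$-embeddable. In App. B we prove Eq. (3) for $d=n-1$ and the operator (2), with $\gamma=1/(16eh^2)$. Eq. (4) then gives $m(\mathcal N)\ge1/(32eh^2)>1/(87h^2)$. ∎

**Remark.** Let $\mathcal N\neq\mathcal R$ act on a system of any fixed dimension. Some pure input has an output $\rho$ that is not maximally mixed. Taking $T\propto I\otimes\sqrt\rho$, or a limit of invertible operators if $\rho$ is singular, gives $M(\mathcal N)\le({\rm tr}\sqrt\rho)^2$. This is less than the local dimension. So for every such local noise $\mathcal N^{\otimes k}$, the ratio $d_{\rm E}/n$ tends to one exponentially fast.

## IV. Local Pauli noise

In this section $\mathcal N$ is a qubit Pauli channel whose smallest probability $q_*$ is positive. The noise is $\mathcal N^{\otimes k}$, $n=2^k$, and

$$\mu=m(\mathcal N)=\tfrac12\Big(\sum_{P}\sqrt{q_P}\Big)^2 .$$

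**Theorem 2.** *Fix $\mathcal N$ and $\eta\in(0,1]$. There are constants $C,c>0$ such that the following hold for all large $k$.*

*(a) If $\mu<1$, then $d_{\rm E}=n$.*

*(b) If $\mu>1$, then $n-d_{\rm E}\le Ck\,\mu^k$. If also $\eta<1$, then $n-d_{\rm E}\ge k^{-C}\mu^k$.*

*(c) In all cases $d_{\rm S}\le n^{1-c}$.*

Part (a) and the upper bound in (b) follow from Theorem 1, since $m(\mathcal N^{\otimes k})=\mu^k$. We now prove the rest.

### A. Isolating a few very noisy qubits

**Lemma 3.** *Let $L\ge4/q_*$ and $b\geq 1$ be integers with $bL\le k$. Up to the order of the qubits, $\mathcal N^{\otimes k}$ is a mixture of channels $\mathcal P\otimes\mathcal M$ with two properties.*

- *$\mathcal M$ is a measure-and-prepare channel on $b$ qubits, and every state it prepares obeys $\tau\preceq(2/3)^bI$.*
- *$\mathcal P$ is a Pauli channel with $m(\mathcal P)\ge2^{-b}\mu^ke^{-4k/(Lq_*)}$.*

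*Proof.* Put $\kappa=8/L$ and write $\mathcal N=(1-\kappa)\mathcal N'+\kappa\mathcal R$. The probabilities of $\mathcal N'$ are at least $q_P(1-2/(Lq_*))$. Since $2/(Lq_*)\le1/2$, we get $m(\mathcal N')\ge\mu e^{-4/(Lq_*)}$.

Expand $\mathcal N^{\otimes L}$ on a group of $L$ qubits. Split the term without any $\mathcal R$ into $L$ equal parts, and add the $j$th part to the term whose only $\mathcal R$ is at site $j$. That site then carries $(1-\nu)\mathcal R+\nu\mathcal N'$ with $\nu\le1/9$. Every other term has a site of this form with $\nu=0$.

Such a site is measure-and-prepare. Measure a uniformly random Pauli axis $i$, and on outcome $\pm$ prepare the state with Bloch component $\pm3\nu\lambda_i$ along that axis. Here $\lambda_i\in[-1,1]$ is the contraction factor of $\mathcal N'$. The prepared state is $\preceq\frac23I$.

Do this in $b$ disjoint groups. Each of the other $k-b$ qubits carries $\mathcal N'$, $\mathcal N$ or $\mathcal R$. The bound on $m(\mathcal P)$ follows from multiplicativity and $\mu\le m(\mathcal R)=2$. ∎

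Taking $L=\lceil4/q_*\rceil$ and $b=\lfloor k/L\rfloor$ gives Kraus operators for $\mathcal N^{\otimes k}$ of rank at most $2^{k-b}$. An encoder can apply these and leave $U$ and the loss to the decoder, which proves (c).

### B. Avoiding a random subspace

Call a CP map with output $\mathbb C^N$ **$r$-avoiding** if it equals $\mathbb E_X\mathcal L_X$. Here $X$ is a Gaussian $N\times r$ matrix, and each $\mathcal L_X$ is CP, trace non-increasing, and has its outputs supported on $\ker X^\dagger$.

This class is convex. It is also closed under scaling down, under preceding by a channel, and under following by a unitary $W$. For the last property, run the old strategy on $W^\dagger X$.

**Lemma 4.** *Let $\mathcal P$ be a Pauli channel in dimension $n'$ and let $1\le r\le m(\mathcal P)$. Let $0<\eta<1$ and $\zeta=(1-\eta)/2$. Take integers $g\ge\ln(2n'^2/\zeta)$ and $s\ge44g^2/\zeta$. Then the map $\rho\mapsto\eta\,\mathcal P[\rho]\otimes I/(s+1)$ is $r$-avoiding.*

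The idea is to apply a Pauli error in one sector of the ancilla and to cancel its overlap with $X$ using the other $s$ sectors. The cancellation adds further Pauli errors, but they fit within the noise that must be produced anyway.

*Proof.* Let $q_Q$ be the probabilities of $\mathcal P$ and put $m=m(\mathcal P)$. Write $X=\sum_{i=0}^sX_i\otimes|i\rangle$, with independent Gaussian $n'\times r$ blocks. Regard the operator (2), in dimension $n'$, as the map on matrices given by $T(Q)=t_QQ$.

*Step 1: the correction.* On $r\times n'$ matrices define the positive operators

$$\Sigma_i(G)=X_i^\dagger T(X_iG),\qquad\Sigma=\frac1s\sum_{i=1}^s\Sigma_i .$$

Since ${\rm tr}_BT=I$ and ${\rm tr}_BT^2=I/m$, Wick's formula gives

$$\mathbb E\Sigma_i=I,\qquad\mathbb E\Sigma_i^2=(1+r/m)I\preceq2I .$$

By Lemma 2 with $\ell=s/8$, we have $\Sigma\succeq I/4$ except with probability at most $n'^2e^{-s/8}\le\zeta/2$. On this event, for a Pauli operator $P$, set $G=X_0^\dagger P$ and

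$$C_i=\tfrac1s\,T\big(X_i\,\Sigma^{-1}G\big),\qquad C=\sum_{i=1}^sC_i\otimes|i\rangle,\qquad K_P=P\otimes|0\rangle-C .$$

Then $\sum_iX_i^\dagger C_i=G$, so

$$X^\dagger K_P=0,\qquad K_P^\dagger K_P=I+C^\dagger C .$$

The matrix $G$ is Gaussian and independent of $X_1,\dots,X_s$. The joint law of $(\Sigma,C)$ therefore does not depend on $P$.

*Step 2: its size.* Given $X_1,\dots,X_s$ with $\Sigma\succeq I/4$, the matrix $\Sigma^{-1}G$ is normally distributed with covariance at most $16I$. Adding an independent normal matrix turns its law into that of $4G$. By Jensen's inequality, replacing $\Sigma^{-1}G$ by $4G$ can only increase the mean of a convex function.

We use this twice. First, App. C shows that $\mathbb E\|T(X_1G)\|^{2g}\le n'(g!)^2$. Together with $\|C\|^2\le\sum_i\|C_i\|^2$ and Markov's inequality, this gives

$$\Pr\big[\Sigma\succeq I/4,\ \|C\|^2>\zeta\big]\le n'\Big(\frac{16g^2}{s\zeta}\Big)^g\le n'e^{-g}\le\frac\zeta2 .$$

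So the event $\mathcal A=\{\Sigma\succeq I/4,\ \|C\|^2\le\zeta\}$ has probability $\alpha\ge1-\zeta\ge1/2$.

Second, $\mathbb E|{\rm tr}(QX_1G)|^2=rn'$. The Pauli weights of the correction therefore satisfy

$$\beta_Q:=\mathbb E\Big[1_{\mathcal A}\sum_i\Big|\frac{{\rm tr}(QC_i)}{n'}\Big|^2\Big]\le\frac{16}{s}\,\frac{r\,t_Q^2}{n'}=\frac{16r}{sm}\,q_Q\le\frac{q_Q}2 .$$

*Step 3: matching the channel.* Draw $P$ from a distribution $a_P$ and apply the single Kraus operator $1_{\mathcal A}K_P/\sqrt{1+\zeta}$, which is a contraction. Twirl the system with a random Pauli operator, and apply a random Weyl operator to the ancilla. The resulting $r$-avoiding map is

$$\rho\mapsto\frac1{1+\zeta}\sum_Q(\alpha a_Q+\beta_Q)\,Q\rho Q\otimes\frac I{s+1}.$$

Put $\beta=\sum_Q\beta_Q$ and choose $a_Q=[(\alpha+\beta)q_Q-\beta_Q]/\alpha$. This is a probability distribution, because $\beta_Q\le q_Q/2\le\alpha q_Q$. The map becomes $\mathcal P\otimes I/(s+1)$ multiplied by $(\alpha+\beta)/(1+\zeta)\ge1-2\zeta=\eta$. Scaling down finishes the proof. ∎

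### C. The embedding

Fix $\eta<1$. Choose the smallest $g$ and $s$ that Lemma 4 allows for $n'=n$, so that $s=O(k^2)$. They are then valid for every $n'\le n$.

Let $b=O(\log k)$ be minimal with $(3/2)^b\ge s+2$, and let $L=\lfloor k/b\rfloor$. For large $k$, Lemma 3 applies and $k/L\le2b$. Every channel $\mathcal P$ in it acts in dimension $n'=2^{k-b}$ and has

$$m(\mathcal P)\ge m_0:=\mu^ke^{-9b/q_*}=\mu^kk^{-O(1)} .$$

Put $r=\lfloor m_0/2\rfloor$. Then $r\le n'/2$ and $n'\le n-r$.

For each $\mathcal P$ and each prepared state $\tau$, we construct an instrument from $\mathbb C^{n'}$ into $\ker X^\dagger$, where $X$ is a Gaussian $n\times r$ matrix. Its two branches will average to

$$\eta\,\mathcal P[\cdot]\otimes\tau\qquad\text{and}\qquad(1-\eta)\,{\rm tr}[\cdot]\,I/n.\tag{5}$$

Split $X$ into blocks $X_i$ along an eigenbasis of $\tau$. Since $\tau\preceq I/(s+2)$, it is a mixture of flat states on sets $J$ of $s+2$ basis vectors. Draw $J$ accordingly, and draw $j$ uniformly from all $2^b$ basis vectors. Delete $j$ from $J$ if it is there, and otherwise delete a uniformly random element. Each element of $J$ is equally likely to be deleted, so the flat state on the remaining set $J'$ averages to $\tau$.

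- For $a=1$, apply Lemma 4 on the sectors in $J'$. This uses only the blocks $X_i$ with $i\in J'$.
- For $a=0$, measure the complementary effect. Then prepare the maximally mixed state on $\ker X_j^\dagger$, tensored with $|j\rangle\langle j|$.

The complementary effect has mean $(1-\eta)I$ and is independent of $X_j$. Moreover $\ker X_j^\dagger$ is Haar distributed and $j$ is uniform. Both averages in Eq. (5) follow.

It remains to arrange these operations in the required causal order.

1. The *encoder* samples a term $\mathcal P\otimes\mathcal M$, performs the measurement of $\mathcal M$, and samples $X$. It passes on the other $k-b$ qubits and all the classical data.
2. The *latent instrument* runs the instrument above for the Gaussian matrix $U^\dagger X$ and then applies $U$. Its output lies in $\ker X^\dagger$, which it identifies with $\mathbb C^{n-r}$.
3. The *decoder* embeds $\mathbb C^{n-r}$ onto $\ker X^\dagger$. It needs neither $U$ nor $a$.

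By Eq. (5) this reproduces the processor exactly. Hence $n-d_{\rm E}\ge r$, which completes the proof of Theorem 2. ∎

## V. Examples

### A. Local depolarizing noise

For the qubit channel $\mathcal W_p$ with $0\le p<1$,

$$\mu=\tfrac18\big(\sqrt{1+3p}+3\sqrt{1-p}\big)^2 .$$

This decreases in $p$ and equals one at

$$p_c=\frac{1+\sqrt3}{3}\approx0.911 .$$

The corresponding Pauli error rate is $(2-\sqrt3)/4$. For $p>p_c$, a large processor needs its whole Hilbert space, although its process fidelity $((1+3p)/4)^k$ is exponentially small. For $p<p_c$ and any $\eta<1$, it can spare $\mu^kk^{O(1)}$ dimensions.

The effect appears at realistic sizes. At an error rate of $1\%$ we have $\mu<0.683$. With $\eta=1$, Theorem 1(ii) then gives $d_{\rm E}=2^k$ for every $k\ge35$.

### B. Tolerating an error

The results so far concern exact simulation. Now take $\eta=1$. Let $d_{\rm E}^\epsilon$ be the least $d$ for which some $d$-embeddable set of channels satisfies $\frac12\|\mathcal E_U-\mathcal U\circ\mathcal N^{\otimes k}\|_\diamond\le\epsilon$ for all $U$.

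**Theorem 3.** *Let $\mathcal N\ne\mathcal R$ be a qubit Pauli channel with $q_*>0$, and let $0<\epsilon<1$. Then $d_{\rm E}^\epsilon/n\to1-\epsilon$ as $k\to\infty$.*

*Proof.* Let $\mathcal V$ be a subspace of dimension at most $n^{1-c}$, and let $S$ be Haar-random of dimension $d$. By Lévy's lemma [10], a fixed unit vector $v$ has $|\|\Pi_Sv\|^2-d/n|>\xi$ with probability at most $2e^{-c'n\xi^2}$, where $c'>0$ is universal. Take a union bound over a $\frac14$-net of the unit sphere of $\mathcal V$, of size at most $9^{2\dim\mathcal V}$. Except with probability $n^{-2}$, this gives

$$\|\Pi_{\mathcal V}\Pi_S\Pi_{\mathcal V}-\tfrac dn\Pi_{\mathcal V}\|=o(1),\tag{6}$$

uniformly in $d$.

For the lower bound, choose $\phi$ with $\mathcal N[\phi]\ne I/2$. The state $\mathcal N[\phi]^{\otimes k}$ has weight $1-o(1)$ on its typical subspace $\mathcal V$, whose dimension is at most $n^{1-c}$ for some $c>0$. A state supported on an $S$ that obeys Eq. (6) has weight at most $d/n+o(1)$ on $\mathcal V$. Lemma 1 with $\delta=n^{-2}$ therefore gives $1-\epsilon-o(1)\le d/n+o(1)$.

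For the upper bound, take $d=\lceil tn\rceil$ with $1-\epsilon<t<1$. The encoder applies the Kraus operators of rank at most $n^{1-c}$ from Sec. IV A, which leaves the state in a known subspace $\mathcal V$. It also samples $S$, onto which the decoder embeds. With $S'=U^\dagger S$, the latent channel applies $UW$, where

$$W=\Pi_{S'}(\Pi_{\mathcal V}\Pi_{S'}\Pi_{\mathcal V})^{-1/2}$$

is an isometry from $\mathcal V$ into $S'$.

By symmetry $\mathbb EW=w\Pi_{\mathcal V}$, and Eq. (6) gives $w\ge\sqrt t-o(1)$. On $\mathcal V$, the map

$$\mathbb E[W\cdot W^\dagger]-w^2\,{\rm id}=\mathbb E[(W-w)\cdot(W-w)^\dagger]$$

is CP. So $\mathcal E_U$ is a mixture of channels that contains $\mathcal U\circ\mathcal N^{\otimes k}$ with weight $t-o(1)$. Its error is at most $1-t+o(1)$, which is below $\epsilon$ for large $k$. ∎

## VI. Discussion

### A. Memory versus action

Under local noise, the two notions of Ref. [1] answer very different questions. A constant fraction of the qubits can be measured before the program arrives, so $d_{\rm S}$ is an exponentially small fraction of $n$. An embedded device must also deliver its output through a subspace chosen before the program is known. The output is concentrated on a small subspace that $U$ can rotate anywhere, so almost no dimension can be left out.

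The conclusion of Ref. [1], that keeping the full dimension gets harder as the device grows, is thus tied to the noise model. For exact embeddability under local Pauli noise, a constant error rate per qubit is enough.

### B. The role of loss

The loss only absorbs the term $C^\dagger C$ in Lemma 4, and it can be very small. The same proof gives $n-d_{\rm E}=\mu^k2^{o(k)}$ for $\mu>1$ whenever $\eta\geq 1/2$ and $1-\eta\ge2^{-o(k)}$.

For $\eta=1$ we have no matching construction, but Eq. (1) gives a weaker one. For $r\le n/2$, an $(n-r)\times(n-r)$ block of a unitary has at least $n-2r$ singular values equal to one. Hence $1-p^*_{\rm E}(n-r,n)\le4r/n$. Also, $\mathcal W_p^{\otimes k}$ is a Pauli channel followed by global white noise of visibility $1-(1-p)^k$. Therefore

$$n-d_{\rm E}\ge\big\lfloor\tfrac14(2-2p)^k\big\rfloor .$$

For the lossless processor, the transition therefore lies between $p=1/2$ and $p_c$.

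## VII. Conclusion and outlook

We extended the analysis of the noisy universal processor from global white noise to general and local noise. A Rényi-1/2 entropy bounds the number of dispensable dimensions for every noise channel. For local Pauli noise with any heralded loss, it gives the exact exponent and a sharp threshold. With a tolerated error and no loss, the required fraction of the Hilbert space is exactly $1-\epsilon$ in the limit.

Three cases remain open: the exact exponent at $\eta=1$, the critical point $\mu=1$, and a matching construction for non-unital noise.

## Appendix A: Proof of Lemma 2

We use $e^{-y}\le1-y+y^2/2$ for $y\ge0$, and $\log A\preceq A-I$. Together they give

$$\log\mathbb Ee^{-Y/2}\preceq-\tfrac12\mathbb EY+\tfrac18\mathbb EY^2\preceq-\tfrac14\mathbb EY .$$

Lieb's concavity theorem implies $\mathbb E\,{\rm tr}\,e^{H+V}\le{\rm tr}\,e^{H+\log\mathbb Ee^V}$ for a fixed Hermitian $H$ and a random Hermitian $V$ [9, Cor. 3.3]. Applying this once for each $j$ yields

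$$\mathbb E\,{\rm tr}\exp\Big(\tfrac N4\mathbb EY-\tfrac12\sum_jY_j\Big)\le D .$$

By Markov's inequality, the largest eigenvalue of the exponent exceeds $\ell$ with probability at most $De^{-\ell}$. ∎

## Appendix B: Removing a single dimension

Let $T=\sum_Pt_P|P\rangle\langle P|$ with $t_P>0$ and $\sum_Pt_P=n$. Put $\theta=1/(16eh^2)$ and $T_\theta=\theta T(I+\theta T)^{-1}$. The eigenvalues $w_P$ of $T_\theta$ satisfy $w_P\le1$ and $\sum_Pw_P/n\le\theta$. For a Gaussian vector $x$ define

$$F=T_\theta^{1/2}\big(I\otimes(xx^\dagger-I)\big)T_\theta^{1/2},\qquad\langle P|F|Q\rangle=\frac{\sqrt{w_Pw_Q}}n\big(x^\dagger QPx-{\rm tr}\,QP\big).$$

Expand ${\rm tr}F^{2h}$ over labels $P_1,\dots,P_{2h}$, with cyclic indices. By Wick's formula,

$$\mathbb E\,{\rm tr}F^{2h}=\sum_\pi\sum_{P_1,\dots,P_{2h}}\prod_i\frac{w_{P_i}}n\prod_{\text{cycles }\Gamma\text{ of }\pi}{\rm tr}\prod_{i\in\Gamma}P_{i+1}P_i .$$

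Here $\pi$ runs over permutations of $2h$ points without fixed points, so it has $v\le h$ cycles.

View the Pauli labels as binary vectors. Each trace has modulus $n$ if its labels sum to zero, and vanishes otherwise. Form a graph whose vertices are the cycles, with the label $P_i$ as an edge joining the cycles that contain $i-1$ and $i$. This graph is connected.

Choose a spanning tree. Once the $2h-v+1$ labels outside the tree are fixed, the constraints determine the $v-1$ tree labels, by removing leaves one at a time. Bound $w_P/n$ by $1/n$ on the tree and sum freely over the other labels. The contribution of $\pi$ is then at most

$$n^v\,n^{-(v-1)}\,\theta^{2h-v+1}\le n\theta^h .$$

There are at most $(2h)^{2h}$ permutations, so

$$\Pr\big[\|F\|>\tfrac12\big]\le n\,(16h^2\theta)^h=ne^{-h}\le\frac\eta{2n}.$$

Suppose $\|F\|\le1/2$. For $y\in R\otimes x^\perp$ put $z=T_\theta^{-1/2}y$. Then

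$$\|y\|^2=-\langle z|F|z\rangle\le\tfrac12\|z\|^2=\tfrac12\big(\|y\|^2+\theta^{-1}\langle y|T^{-1}|y\rangle\big).$$

This is Eq. (3) with $\gamma=\theta$. ∎

## Appendix C: The norm of the correction

Let $X$ and $G$ be independent Gaussian matrices of sizes $n'\times r$ and $r\times n'$, with $r\le m=Z^2/n'$. Then

$$K:=T(XG)=\sum_Qu_Q\,{\rm tr}(QXG)\,Q ,$$

where $u_Q=\sqrt{q_Q}/Z$ is a probability distribution with $\sum_Qu_Q^2=1/Z^2$.

Expand ${\rm tr}(K^\dagger K)^g$ over $2g$ labels $Q_j,Q'_j$, drawn independently from $u$. The trace of the product of these Pauli operators has modulus at most $n'$. What remains is

$$\mathbb E\prod_{j=1}^g{\rm tr}(Q_jXG)\,\overline{{\rm tr}(Q_j'XG)} .$$

Wick's formula pairs the copies of $X$ by a permutation $\pi\in S_g$ and the copies of $G$ by a permutation $\sigma\in S_g$. A cycle of $\sigma^{-1}\pi$ of length $l$ contributes $r$ times the trace of a product of $2l$ labels. Different cycles involve disjoint sets of labels.

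The contribution of a cycle has modulus $rn'$ if its labels sum to zero, and vanishes otherwise. By Cauchy–Schwarz, a sum of two or more independent labels takes any given value with probability at most $\sum_Qu_Q^2$. Each cycle therefore contributes at most $rn'/Z^2=r/m\le1$ on average. There are $(g!)^2$ pairs $(\pi,\sigma)$, so

$$\mathbb E\|K\|^{2g}\le\mathbb E\,{\rm tr}(K^\dagger K)^g\le n'(g!)^2 .\qquad∎$$

## References

[1] P. Sekatski, *The bottleneck dimension of quantum operations*, arXiv:2608.25010.

[2] C. Kim, Y. Zhang, E. Chitambar, M. Junge and F. Leditzky, *Compatibility of quantum instruments*, arXiv:2609.40266.

[3] A. Bernal, G. Cobucci, M. J. Renner and A. Tavakoli, *Absolute dimensionality of quantum ensembles*, arXiv:2409.01752.

[4] R. Jain, J. Radhakrishnan and P. Sen, *A direct sum theorem in communication complexity via message compression*, arXiv:cs/0304020.

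[5] S. Bab Hadiashar and A. Nayak, *On the entanglement cost of one-shot compression*, arXiv:1905.02110.

[6] F. Ma, X. Tan and J. Wright, *Haar random codes attain the quantum Hamming bound, approximately*, arXiv:2510.07158.

[7] R. König, R. Renner and C. Schaffner, *The operational meaning of min- and max-entropy*, IEEE Trans. Inf. Theory **55**, 4337 (2009).

[8] G. Gour and M. M. Wilde, *Entropy of a quantum channel*, arXiv:1808.06980.

[9] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. **12**, 389 (2012).

[10] P. Hayden, D. W. Leung and A. Winter, *Aspects of generic entanglement*, Commun. Math. Phys. **265**, 95 (2006).
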